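\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ascr}{\mathscr A}
\newcommand{\Cscr}{\mathscr C}
\newcommand{\Dscr}{\mathscr D}
\newcommand{\Kscr}{\mathscr K}
\newcommand{\Lscr}{\mathscr L}
\newcommand{\IC}{\mathscr{IC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\im}{im}
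\DeclareMathOperator{\can}{can}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The filtered Zucker conjecture]{The Hodge filtration on the
$L_2$-complex of a Shimura variety via a Morse inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Looijenga states that the square integrable forms on a Shimura
variety, filtered by Hodge type, represent Saito's Hodge filtered intersection
complex on the Baily-Borel compactification. We deduce this from the bare
statement of the Zucker conjecture by means of one local Morse inequality. The
proof uses no Hecke operators, no Lie algebra cohomology, no weights and no
induction on strata.
\end{abstract}

\maketitle

\section*{Introduction}
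Let $X$ be a Shimura variety, $X^*$ its Baily-Borel compactification and $\EE$ a
locally homogeneous polarized variation of Hodge structure on $X$. By the Zucker
conjecture, proved in \cite{looij:l2}, \cite{ss} and \cite{lr}, the square
integrable $\EE$-valued forms give a model of the intersection complex of $X^*$.
Harris and Zucker conjectured that the resulting isomorphism on cohomology
matches the harmonic Hodge decomposition with that of Saito, and they proved the
analogue for the map to $\Hl^\bullet(X,\EE)$ (\cite{hz}, 5.3 and 5.4). Looijenga
\cite{looij:hodge} obtained their conjecture in a stronger, local form. He goes
back into the proof of the Zucker conjecture and argues stratum by stratum, using
local Hecke operators, the purity theorem that ties their eigenvalues to Hodge
weights, and Zucker's computation of local $L_2$-cohomology. He also reports a
proof by Ni, whose preprint \cite{ni} works with weighted cohomology on the
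reductive Borel-Serre compactification and with weight truncation.

We prove the local form (Theorem \ref{thm:main}), as an isomorphism in the
filtered derived category, without these tools. From the Zucker conjecture we
need only its statement. At a point of $X^*$ we take a generic quadratic function
$f$ and show that the $L_2$ Dolbeault complex, twisted by $df$, has no more
cohomology than $f$ has vanishing cycles. These are finite dimensional and lie in
a single degree, which forces the filtered $L_2$-complex to come from a single
holonomic filtered $\Dscr$-module. That module sits between $j_!\EE$ and
$j_*\EE$, and this leaves only one possibility for its filtration.

The techniques are borrowed. The deformation is Witten's \cite{witten}, with decay
estimates of Agmon type as in \cite{hs}; Ludwig \cite{ludwig} has used it on
complex cones. Comparing its de Rham and Dolbeault versions by K\"ahler
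identities is the idea behind the Barannikov-Kontsevich theorem (see
\cite{mochizuki}). The coherence argument uses the sheaf model from operator
theory \cite{ep}. Closest in spirit is the paper of Bressler, Saito and Youssin
\cite{bsy}. They proposed to attack such comparisons by showing that the
$L_2$-complex comes from a single filtered $\Dscr$-module, and proved that it does
if it is `filtered perverse'. Our last step is a variant of a duality argument
used there and by Kashiwara and Kawai \cite{kk}.

\section{Hodge modules and square integrable forms}

\subsection{The Hodge filtered intersection complex}\label{ss:ic}
Let $X^*\subset\PP=\PP^N$ be a projective variety of pure dimension $m$, let $X$
be a smooth Zariski open-dense subset and put $\p X=X^*\ssm X$. Let $\EE$ be a
polarized variation of Hodge structure on $X$, with quasi-unipotent local
monodromy. Cohomology has complex coefficients. We regard sheaves on $X^*$ as
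sheaves on the complex manifold $\PP$, and write $\Ocal$ and $\Dscr$ for
$\Ocal_\PP$ and $\Dscr_\PP$.

The de Rham functor $\DR$ is an equivalence from the derived category of filtered
right $\Dscr$-modules to that of filtered differential complexes. Its inverse is
$L\mapsto L\otimes_\Ocal\Dscr$, and it commutes with proper direct images
(\cite{saito:mhp}, \S\S 2.2, 2.3). The differential complexes we meet consist of
filtered $\Ocal$-modules, with filtered differentials of order one that are
$\Ocal$-linear on the graded pieces.

Write $j:X\to\PP$ for the inclusion, and $\Mcal_!$, $\Mcal_*$ for the filtered
$\Dscr$-modules underlying the mixed Hodge modules $H^0j_!\EE[m]$,
$H^0j_*\EE[m]$ of \cite{saito:mhm}. No nonzero coherent submodule of $\Mcal_*$ is
supported on $\p X$. The natural map $\can:\Mcal_!\to\Mcal_*$ is strict, so that
its image $\Mcal_{!*}$ has the filtration
\begin{equation}\label{eqn:strict}
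F_p\Mcal_{!*}=\can(F_p\Mcal_!)=\Mcal_{!*}\cap F_p\Mcal_* .
\end{equation}
This filtered module underlies the polarized Hodge module $j_{!*}\EE[m]$, and
$(\IC,F):=\DR(\Mcal_{!*},F)[-m]$ is the \emph{Hodge filtered intersection
complex}.

\subsection{The $L_2$ de Rham and Dolbeault complexes}
A form of type $(a,b)$ with values in the Hodge bundle of type $(a',b')$ is said
to have \emph{Hodge degree} $a+a'$, and $F^p$ stands for Hodge degree $\ge p$. The
flat connection splits as $\nabla=\nabla'+\nabla''$, where $\nabla'$ raises the
Hodge degree by one and $\nabla''=\bar\p+\theta$ preserves it; here $\theta$ is
the Higgs field. Fix an algebraic stratification of $X^*$ with open stratum $X$.

\begin{definition}\label{def:adapted}
A complete K\"ahler metric on $X$ is \emph{adapted} if
\begin{enumerate}
\item[(a)] $\theta$ is bounded, and every smooth function on $\PP$ has bounded
differential and Hessian on $X$;
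\item[(b)] whenever $f$ is holomorphic near a point $s$ of a stratum $S$ and
$d(f|S)\ne0$ at $s$, the norm $|df|$ is bounded away from zero on $X$ near $s$.
\end{enumerate}
\end{definition}

Fix such a metric. We write $\|\cdot\|_Z$ for the $L_2$-norm over $Z\cap X$, and
$[\,,\,]$ for the graded commutator. Recall that by completeness, compactly
supported smooth forms are dense for the graph norms of $\nabla$, of $\nabla''$
and of $\nabla''+\nabla''^*$, so that we may integrate by parts on $X$ \cite{av}.

For $V\subset X^*$ open, let $\tilde\Lscr(V)$ consist of the measurable
$\EE$-valued forms $u$ on $V\cap X$ such that $u$ and $\nabla u$ are square
integrable over every compact subset of $V$. The smooth ones make up the
\emph{$L_2$-complex} $\Lscr$, which is filtered by $F$. If we replace $\nabla$ by
$\nabla''$ in the definition of $\tilde\Lscr$, we get the \emph{$L_2$ Dolbeault
complex} $\Kscr$, which is graded by Hodge degree. By (a), all these sheaves, and
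the $F^p\Lscr$, are modules over the smooth functions on $\PP$. In particular they
are fine $\Ocal_{X^*}$-modules.

\begin{lemma}\label{lemma:smooth}
The inclusions $\Lscr\subset\tilde\Lscr$ and $\Gr_F\Lscr\subset\Kscr$ are
quasi-iso\-mor\-phisms.
\end{lemma}

\begin{proof}
By the K\"ahler identities, $\Box=[\nabla'',\nabla''^*]$ equals
$[\nabla,\nabla''^*]$. Take an even Schwartz function $\psi$ with $\psi(0)=1$
whose Fourier transform is supported in $[-\eps,\eps]$, and put
\[
\phi(x)=(1-\psi(x))/x^2,\qquad R=\psi(\sqrt\Box),\qquad
h=\nabla''^*\phi(\sqrt\Box).
\]
The operators $R$ and $h$ are bounded and preserve the Hodge degree. By finite
propagation speed \cite{cgt}, they enlarge supports by at most $\eps$. We have
$1-R=[\nabla,h]=[\nabla'',h]$ on compactly supported smooth forms, hence on the
respective maximal domains. By elliptic regularity, $R$ takes values in
$\Lscr(X^*)$ and $h$ preserves smoothness. So if $A\subset B$ is either
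inclusion, then $h$ preserves $A(X^*)$ and $B(X^*)$, and $R$ maps $B(X^*)$ to
$A(X^*)$.

Write $d$ for the differential of $B$. A cocycle of $(B/A)_s$ is represented by
some $u\in B(X^*)$ with $du=a+b$, where $a\in A(X^*)$ and $b$ vanishes near $s$.
By (a), $hb$ also vanishes near $s$ if $\eps$ is small. Then $u=(Ru+ha)+dhu$ near
$s$, and so $B/A$ is acyclic.
\end{proof}

For the rest of this section we assume the conclusion of the Zucker conjecture:
\begin{itemize}
\item[(Z)] \emph{$\Lscr\cong\IC$ in the derived category of sheaves of vector
spaces.}
\end{itemize}

\subsection{A Morse inequality}\label{ss:morse}
Fix $s\in X^*$ and affine coordinates $z_1,\dots,z_N$ centered at $s$. Refine the
stratification to an algebraic Whitney stratification for which $\IC$ is
constructible, and let $f=\sum c_iz_i^2$ with generic coefficients. By Bertini's
theorem, $s$ is the only stratified critical point of $f$ on $f^{-1}(0)$. As there
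are finitely many critical values, it is also the only one in the closure of a
Milnor tube
\[
U=\{|z|<r,\ |f|<r'\},\qquad 0<r'\ll r\ll1 .
\]
Put $g=f+\bar f$. If $-2r'<a_-<0<a_+$ and $V_\pm=X^*\cap U\cap\{g<a_\pm\}$, then
$\Hl^k(V_+,V_-;\IC)$ is the stalk at $s$ of $H^{k-1}\phi_f\IC$. The complex of
vanishing cycles $\phi_f\IC[m-1]$ is perverse and is supported at $s$ (see
\cite{dimca}, \S 4.2 and Thm.\ 5.2.21). Hence
\[
b_k:=\dim\Hl^k(V_+,V_-;\IC)
\]
is finite, is independent of $a_\pm$, and \emph{vanishes for $k\ne m$}.

Let $H$ be the space of forms $u$ on $U\cap X$ for which $u$ and $\nabla''u$ are
square integrable. It is a complex for each of the differentials
$\delta_t=\nabla''+t\,df\wedge$.

\begin{proposition}\label{prop:morse}
For large $t$, the map $(H,\delta_t)\to(\Kscr_s,\delta_t)$ is a
quasi-iso\-mor\-phism and $\dim\Hl^k(H,\delta_t)\le b_k$ for all $k$.
\end{proposition}

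\begin{proof}
Let $\delta_t^*$ be the Hilbert space adjoint of $\delta_t$, viewed as a closed
operator on the $L_2$-forms on $U\cap X$, and put
$Q_t(u)=\|\delta_tu\|+\|\delta_t^*u\|$. Let $\Hcal^k_t$ be the spectral subspace
of $[\delta_t,\delta_t^*]$ in degree $k$ for the interval $[0,e^{-t^2}]$. The
inequality follows if $\dim\Hcal^k_t\le b_k$ for all $k$, for then this Laplacian
is Fredholm and its kernel is the cohomology. The constants below do not depend
on $t\ge1$ or on $u$.

\smallskip\noindent
\emph{Step 1: a contraction away from $s$.}
Let $v$ be the shortest $(1,0)$-vector field on $(U\cap X)\ssm\{s\}$ with
$df(v)=1$. Then $[\delta_t,\iota_v]=t+B$, where $B=\iota_{\bar\p v}+\theta(v)$ is
a bundle endomorphism. It commutes with $\delta_t$, and it is nilpotent because it
lowers the Hodge degree. Outside any neighborhood of $s$, both $v$ and $B$ are
bounded by (a) and (b). So there the bundle map $h_t=\iota_v(t+B)^{-1}$ has norm
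$O(1/t)$ and satisfies $[\delta_t,h_t]=1$.

Thus $h_t$ contracts the kernel of the surjection $H\to\Kscr_s$, which proves the
first assertion. Moreover, if $u$ lies in the domain of $Q_t$ and vanishes on a
fixed neighborhood of $s$, then
$\|u\|^2=\la h_tu,\delta_t^*u\ra+\la h_t\delta_tu,u\ra$ gives
\begin{equation}\label{eqn:gap}
\|u\|\le (C/t)\,Q_t(u).
\end{equation}

\smallskip\noindent
\emph{Step 2: decay.}
From now on $u$ is a unit vector in $\Hcal_t^k$, so that $Q_t(u)$ decays faster
than any exponential in $t$. We claim that for every closed $Z\subset\overline U$
with $s\notin Z$ there is a $\kappa>0$ with $\|u\|_Z=O(e^{-\kappa t})$. Take a
smooth $\zeta:\CC^N\to[0,1]$ which is $0$ near $s$ and $1$ on $Z$, and put
$\mu=e^{\kappa t\zeta}-1$. Since $d\mu=\kappa t(\mu+1)d\zeta$, the estimate
\eqref{eqn:gap} for $\mu u$ yields
\[
\|\mu u\|\le C'\kappa\,(\|\mu u\|+1)+o(1),
\]
with $C'$ independent of $\kappa$. For $\kappa=1/(2C')$ this bounds $\|\mu u\|$,
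and the claim follows.

\smallskip\noindent
\emph{Step 3: from $\nabla''$ to $\nabla$.}
Put $w=\chi u$, where $\chi$ is a fixed cutoff function with compact support in
$U$ which is $1$ near $s$. By Step 2, $Q_t(w)=O(e^{-3\eps t})$ for some
$\eps\in(0,r')$. Now $\delta_t$ is the Higgs operator of a harmonic bundle, namely
$\EE$ tensored with the trivial line bundle with Higgs field $t\,df$. Its flat
connection is $\nabla+t\,dg=e^{-tg}\nabla e^{tg}$. By the K\"ahler identities
(\cite{simpson}, \S 2) the Laplacian of this connection is twice that of
$\delta_t$. Since $w$ is a graph norm limit of smooth forms with compact support
in $U\cap X$, we find
\begin{equation}\label{eqn:almost}
\|e^{-tg}\nabla(e^{tg}w)\|+\|e^{tg}\nabla^*(e^{-tg}w)\|=O(e^{-3\eps t}).
\end{equation}
By Step 2 again, there is an $\eta\in(0,\eps/6)$ with
\begin{equation}\label{eqn:tail}
\|w\|_{\{|g|\ge\eps/2\}}=O(e^{-6\eta t}).
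\end{equation}

\smallskip\noindent
\emph{Step 4: counting.}
We pair the almost closed form $e^{tg}w$ with the almost coclosed form
$e^{-tg}w$. Take $a_\pm=\pm\eps+2\eta$ and form the relative complex
\[
L^k=\tilde\Lscr^k(V_+)\oplus\tilde\Lscr^{k-1}(V_-),\qquad
d(\alpha,\gamma)=(\nabla\alpha,\alpha-\nabla\gamma).
\]
The graph seminorms over compact subsets make this a complex of Fr\'echet spaces.
By (Z) and Lemma \ref{lemma:smooth} its Betti numbers are the $b_k$. So $d$ has
closed range, and there is a closed subspace $L_0\subset L^k$ of codimension $b_k$
with $L_0\cap\ker d=dL^{k-1}$ and $dL_0=dL^k$.

Let $\sigma:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\eps]$ and to $1$
on $[-\eps+\eta,\infty)$. Then
$J(\alpha,\gamma)=\sigma(g)\alpha+d\sigma(g)\wedge\gamma$ is a continuous chain
map $L\to\tilde\Lscr(V_+)$, and its values are supported in $\{g\ge-\eps\}$. Put
\[
x=(e^{tg}w,0)\in L^k,\qquad \beta=\sigma(-g)e^{-tg}w,\qquad c=\eps+3\eta .
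\]
The form $\beta$ is supported in a fixed compact subset of $V_+$, and by Step 2,
\begin{equation}\label{eqn:one}
\la Jx,\beta\ra=\int\sigma(g)\sigma(-g)|w|^2\to1\qquad(t\to\infty).
\end{equation}
We measure $x$ and $dx$ in $L$, and $\beta$ and $\nabla^*\beta$ by
$\|\cdot\|_{\{g\ge-\eps\}}$. Then
\begin{equation}\label{eqn:sizes}
x,\ \beta=o(e^{ct}),\qquad dx,\ \nabla^*\beta=o(e^{-ct}).
\end{equation}
Indeed, the exponential factors are at most $e^{(\eps+2\eta)t}$ on the regions
concerned. So the terms with $\nabla(e^{tg}w)$ or $\nabla^*(e^{-tg}w)$ are
$O(e^{-(2\eps-2\eta)t})$ by \eqref{eqn:almost}. The two other terms of $dx$ and
$\nabla^*\beta$, namely $e^{tg}w|V_-$ and the one with $d\sigma(-g)$, are
$O(e^{-(\eps+4\eta)t})$ by \eqref{eqn:tail}.

Suppose that $\dim\Hcal^k_t>b_k$ for a sequence $t\to\infty$. As $x$ is linear in
$u$, we can choose $u$ such that $x\in L_0$. By the open mapping theorem, null
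sequences lift along surjections of Fr\'echet spaces. Apply this to
$d:L_0\to dL^k$ to find $x'=o(e^{-ct})$ in $L_0$ with $dx'=dx$. Then $x-x'$ is
exact, and a second application gives $y=o(e^{ct})$ with $x=dy+x'$. By
\eqref{eqn:sizes},
\[
\la Jx,\beta\ra=\la Jy,\nabla^*\beta\ra+\la Jx',\beta\ra\to0,
\]
which contradicts \eqref{eqn:one}.
\end{proof}

\subsection{The associated $\Dscr$-module}
We keep this notation, but absorb a large $t$ into $f$ and write
$\delta=\nabla''+df\wedge$. The next two proofs exploit that $df$ vanishes at $s$.

\begin{lemma}\label{lemma:coherent}
The cohomology sheaves of $\Kscr$ are coherent $\Ocal$-modules.
\end{lemma}

\begin{proof}
With the graph norm, $H$ is a Hilbert space on which $C^1(\overline U)$ acts
continuously. For $\lambda\in U$ consider the Koszul complex
\[
K=H\otimes\textstyle\bigwedge^{-\bullet}\CC^N,\qquad
d_\lambda=\nabla''+\sum_i(z_i-\lambda_i)\iota_i ,
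\]
where the $\iota_i$ are the contractions dual to the basis $(e_i)$ of $\CC^N$. The
holomorphic $K$-valued functions of $\lambda$ form a complex $\Cscr$ of
$\Ocal_U$-modules. Substituting $z$ for $\lambda$ in local power series with
coefficients in $H\otimes\bigwedge^0\CC^N$ defines an $\Ocal$-linear chain map
$\Cscr\to\Kscr|U$.

This map is a quasi-isomorphism. It suffices to check this for the Koszul
differential in a fixed form degree $k$, at a point of $U$ which we translate to
the origin. Let $H_\eps$ be defined as $H$, but over $\{|z|<\eps\}$, and let $A$ be
the direct limit, as $\eps\to0$, of the spaces of holomorphic maps
$\{|\lambda|<\eps\}\to H^k_\eps$. Germs of holomorphic $H^k$-valued functions map
onto $A$. On the kernel the Koszul complex is contracted by
$\sum_i\bar z_ie_i/\sum_i\bar z_i(z_i-\lambda_i)$. On $A$, the substitution
$\lambda\mapsto\lambda+z$ is an automorphism. It turns our complex into the Koszul
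complex of $-\lambda_1,\dots,-\lambda_N$, which resolves
$\varinjlim H^k_\eps=\Kscr^k_0$.

Next, $(K,d_0)$ has finite dimensional cohomology. For $T=\sum 2c_ie_i\wedge dz_i$
satisfies $[d_0,T]=df$, so that $e^{-T}d_0e^T=\delta+\sum z_i\iota_i$. With this
differential $K$ is a finite iterated extension of shifts of $(H,\delta)$, and
Proposition \ref{prop:morse} applies.

So we have a graded Hilbert space decomposition $K=\im d_0\oplus K'\oplus K''$
with $\ker d_0=\im d_0\oplus K'$ and $\dim K'<\infty$. The map
$K''\oplus K'\oplus K''\to K$, $(x,y,x')\mapsto d_\lambda x+y+x'$, is invertible at
$\lambda=0$ and hence has a holomorphic inverse nearby. Thus near $s$ the
$K''$-valued functions generate an acyclic subcomplex of $\Cscr$, whose quotient is
the free module $\Ocal\otimes K'$ of finite rank.
\end{proof}

\begin{proposition}\label{prop:module}
The filtered complex $\Ncal=\Lscr[m]\otimes_\Ocal\Dscr$ is filtered
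quasi-isomorphic to $\Mcal=H^0\Ncal$ with its induced filtration. The
$\Dscr$-module $\Mcal$ is holonomic and has no nonzero coherent submodule or
quotient supported on $\p X$.
\end{proposition}

\begin{proof}
The differential of $\Ncal$ is
$u\otimes P\mapsto\nabla u\otimes P+\sum dz_i\wedge u\otimes\p_iP$. Let $\xi_i$ be
the symbol of $\p_i$. Filtering by Hodge degree, we see from Lemma
\ref{lemma:smooth} that $\Gr^F\Ncal$ is quasi-isomorphic to the shift by $m$ of
\[
\big(\Kscr[\xi_1,\dots,\xi_N],\ \nabla''+\textstyle\sum\xi_i\,dz_i\wedge\big),
\]
and from Lemma \ref{lemma:coherent} that its cohomology is coherent over
$\Ocal[\xi]$.

The elements $y_i=\xi_i-\p_if$ lie in the maximal ideal $\mathfrak m=(z,\xi)$ of
$\Ocal_s[\xi]$. Let $G_i$ be the Koszul complex of $y_1,\dots,y_i$ on
$G_0=\Gr^F\Ncal_s$. There are injections
\[
\Hl^k(G_{i-1})/y_i\Hl^k(G_{i-1})\hookrightarrow\Hl^k(G_i).
\]
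Now $G_N$ is quasi-isomorphic to $(\Kscr_s,\delta)[m]$, whose cohomology is finite
dimensional and lies in degree $0$ by Proposition \ref{prop:morse}. Nakayama's
lemma then gives $\Hl^k(G_0)_{\mathfrak m}=0$ for $k\ne0$, and
$\Hl^0(G_0)_{\mathfrak m}$ has Krull dimension at most $N$. As the $\Hl^k(G_0)$ are
graded, the same holds before localization. Since $s$ was arbitrary, $\Gr^F\Ncal$
has cohomology in degree $0$ only. This gives the first assertion, and shows that
$\Gr^F\Mcal$ is coherent of dimension at most $N$. So $\Mcal$ is holonomic.

Finally, $\DR$ is an exact functor from holonomic modules to perverse sheaves
(\cite{htt}, \S 4.6). It kills no nonzero module, as one sees at a generic point
of the support. By (Z) we have $\DR\Mcal\cong\IC[m]$, and this has no nonzero
subobject or quotient supported on $\p X$.
\end{proof}

\section{The case of a locally symmetric variety}
Let $G$ be the group of real points of a reductive $\QQ$-group. Assume that $G$
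has compact center and that its symmetric space $D$ has a $G$-invariant complex
structure. Let $\Gamma\subset G$ be a neat arithmetic subgroup, and give
$X=\Gamma\backslash D$ an invariant K\"ahler metric. Let $\EE$ be the locally
homogeneous polarized variation of Hodge structure attached to a
$\QQ$-representation. We take for $X^*\subset\PP$ the Baily-Borel compactification
with its natural stratification. Then (Z) holds by \cite{looij:l2}, \cite{ss},
\cite{lr}. Here is the main theorem of \cite{looij:hodge}.

\begin{theorem}\label{thm:main}
The terms of $\Lscr$ are fine $\Ocal_{X^*}$-modules, and the identity of $\EE$
extends to an isomorphism $(\Lscr,F)\cong(\IC,F)$ in the derived category of
filtered differential complexes. Hence for $V\subset X^*$ open there are filtered
isomorphisms
\[
\Hl^k(\Lscr(V))\cong\IH^k(V,\EE),
\]
compatible with restriction. For $V=X^*$ they take the harmonic Hodge
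decomposition of $\Hl^k_{(2)}(X,\EE)$ to that of Saito.
\end{theorem}

An endomorphism of $\IC$, or a duality pairing on it, is determined by its
restriction to $X$. So the underlying unfiltered isomorphism is the usual one, and
it respects real structures and polarizations.

\subsection{The metric near the Baily-Borel boundary}
We only need to know which sequences converge in $X^*$ (\cite{amrt}, Ch.\ III,
\S\S 4 and 6; \cite{kiernan}). A boundary stratum $S$ has a covering $q:D_P\to S$ by
a rational boundary component, whose normalizer $P\subset G$ is transitive on $D$.
There are a holomorphic submersion $\pi:D\to D_P$ and a continuous map $\rho$ from
$D$ to an open convex cone $C$ on which $P$ acts linearly, and both maps are
$P$-equivariant. Say that $y_\nu\to\infty$ in $C$ if for every $y\in C$ we have
$y_\nu\in y+C$ for large $\nu$. Then a sequence in $X$ converges to $q(\tilde s)$
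if and only if it lifts to a sequence $\tilde x_\nu$ in $D$ with
$\pi(\tilde x_\nu)\to\tilde s$ and $\rho(\tilde x_\nu)\to\infty$.

\begin{lemma}\label{lemma:adapted}
The invariant metric is adapted.
\end{lemma}

\begin{proof}
The metric is complete, and $\theta$ is bounded because it is $G$-invariant. As
$X^*$ is compact, it suffices to show that every sequence $x_\nu$ in $X$ which
converges to a boundary point $s=q(\tilde s)$ has a subsequence along which the
other bounds in Definition \ref{def:adapted} hold.

Choose lifts $\tilde x_\nu$ as above, a point $o\in\pi^{-1}(\tilde s)$ and
$p_\nu\in P$ with $p_\nu o=\tilde x_\nu$. Since $p_\nu\tilde s\to\tilde s$, we may
assume that the isometries of $D_P$ defined by the $p_\nu$ converge to an
automorphism $p$ which fixes $\tilde s$. Let $x$ range over a compact subset of
$D$. Then $\rho(x)\in\eps\rho(o)+C$ for some $\eps>0$, and hence
$\rho(p_\nu x)\in\eps\rho(\tilde x_\nu)+C$. So uniformly in $x$ we have
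$\rho(p_\nu x)\to\infty$ and $\pi(p_\nu x)\to p\pi(x)$.

This means that the holomorphic local isometries
$\varphi_\nu:D\to X\subset\PP$, $x\mapsto\Gamma p_\nu x$, converge locally
uniformly, hence with all derivatives, to the submersion
$\varphi=qp\pi:D\to S$. For $f$ smooth near $s$ in $\PP$, the norms of the
differential and the Hessian of $f|X$ at $x_\nu$ therefore converge to those of
$f\circ\varphi$ at $o$. This gives both (a) and (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\tau:\bar X\to X^*$ be a smooth projective toroidal compactification whose
boundary $\Delta$ is a normal crossing divisor \cite{amrt}. As $\Gamma$ is neat,
$\EE$ has unipotent local monodromy. Let $\bar\Ecal$ be its canonical extension,
with its Hodge subbundles. We use two standard facts.
\begin{enumerate}
\item[(i)] The Hodge filtered complexes
$\Omega^\bullet_{\bar X}(\log\Delta)\otimes\bar\Ecal(-\Delta)$ and
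$\Omega^\bullet_{\bar X}(\log\Delta)\otimes\bar\Ecal$, shifted by $m$, represent the
$!$-extension and the $*$-extension to $\bar X$ of the Hodge module $\EE[m]$
(\cite{saito:mhm}, 3.11).
\item[(ii)] Local frames of $\Omega^1_{\bar X}(\log\Delta)$ have norms bounded by a
power of $\bigl|\log|\ell|\bigr|$, where $\ell$ is a local equation of $\Delta$
(\cite{mumford}, Thm.\ 3.1 and Prop.\ 3.4). The same holds for $\bar\Ecal$ and its
dual (\cite{cks}, \S 5).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:adapted}, all of Section 1 applies. In particular the
$F^p\Lscr$ are fine $\Ocal_{X^*}$-modules and $(\Lscr,F)\cong\DR(\Mcal,F)[-m]$. We
must identify $(\Mcal,F)$ with $(\Mcal_{!*},F)$.

Let $\Ascr_!(\EE)$ be the Dolbeault resolution by smooth forms of the first
complex in (i), and $\Ascr_*(\EE)$ the Dolbeault resolution by currents of the
second. The factor $\ell$ outweighs any power of its logarithm, so by (ii) the local
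sections of $\Ascr_!(\EE)$ are bounded. As $X$ has finite volume, they are square
integrable, and thus $\tau_*\Ascr_!(\EE)\subset\Lscr$.

The sections of $\Ascr_*(\EE)$ are the continuous functionals on the compactly
supported sections of $\Ascr_!(\EE^\vee)$, and $F^p$ is the annihilator of
$F^{m-p+1}$. Since these test forms are bounded as well, $u\mapsto\int_Xu\wedge(-)$
defines a filtered map $\Lscr\to\tau_*\Ascr_*(\EE)$. It is a chain map by
integration by parts. We thus have $\Ocal$-linear filtered chain maps
\[
\tau_*\Ascr_!(\EE)\to\Lscr\to\tau_*\Ascr_*(\EE),
\]
which over $X$ are the standard filtered quasi-isomorphisms. Shift by $m$, tensor
with $\Dscr$ and take $H^0$. By (i) we get filtered $\Dscr$-linear maps
\[
\Mcal_!\xrightarrow{\ b\ }\Mcal\xrightarrow{\ a\ }\Mcal_* ,
\]
which are the identity away from $\p X$. By Proposition \ref{prop:module}, $b$ is
onto and $a$ is injective. Also $ab=\can$, because the image of the difference is a
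coherent submodule of $\Mcal_*$ supported on $\p X$. So $a$ identifies $\Mcal$ with
$\Mcal_{!*}$, and
\[
\can(F_p\Mcal_!)\subset a(F_p\Mcal)\subset\Mcal_{!*}\cap F_p\Mcal_* .
\]
By \eqref{eqn:strict} both outer terms equal $F_p\Mcal_{!*}$. Hence
$(\Lscr,F)\cong(\IC,F)$. The assertion about open sets follows, because the
$F^p\Lscr$ are fine.

Finally, $\Hl^\bullet_{(2)}(X,\EE)$ is finite dimensional, so that it is
represented by harmonic forms \cite{zucker}. Harmonic projection preserves the
Hodge degree, and so $F$ induces the Hodge filtration of the harmonic
decomposition. A real isomorphism which matches the Hodge filtrations matches the
Hodge decompositions.
\end{proof}

\end{document}
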